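\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\Psa}{P_{\rm sa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1 (#2).}\ }

\title[Quantization of the Connes--Moscovici operator]{Optimal Bohr--Sommerfeld bounds and exact quantization for the Connes--Moscovici operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

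\begin{document}

\begin{abstract}
Let $E_m$ be the $m$-th positive eigenvalue of the Connes--Moscovici extension of $P=-\pa_x(x^2-1)\pa_x-c^2x^2$, and let $B_m$ be its Bohr--Sommerfeld approximation. We prove that $\frac14<E_m-B_m<\frac58$ for all $m\geq1$ and all $c>0$, and that both constants are optimal. We also prove an exact quantization rule valid in the same range. It gives the remainder in the high-energy rule of Taira, Willems and Wrochna to all orders and identifies their $O(E^{-\infty})$ error as an alternating term of size $e^{-\pi\sqrt E}$. The proofs use the Kraus--Nehari bound for univalent functions, a comparison with conical functions, and Floquet theory for a Whittaker--Hill equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main results}
A Bohr--Sommerfeld rule approximates eigenvalues by the energies at which a classical action belongs to an arithmetic progression. Such a rule is usually asymptotic. It gives no information on the first eigenvalues, it determines the index of an eigenvalue only up to a constant, and its error depends on the parameters of the operator in an unspecified way.

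We remove these restrictions for the prolate operator
\[
P=-\pa_x(x^2-1)\pa_x-c^2x^2,\qquad c>0,
\]
on the real line. Let $\Psa$ be the self-adjoint extension studied by Connes and Moscovici \cite{CM}, whose domain is recalled in \S\ref{ss:bd}. After a dilation, $-\Psa$ is their operator with cutoff $\lambda$, where $c=2\pi\lambda^2$. The relevant action is
\begin{equation}\label{eq:S}
S(E)=c\Bigl(I\Bigl(1+\frac E{c^2}\Bigr)-1\Bigr),\qquad
I(a)=\int_1^\infty\biggl(\sqrt{\frac{x^2+a-1}{x^2-1}}-1\biggr)dx .
\end{equation}
It increases from $S(0)=0$ to infinity, and we define the \emph{Bohr--Sommerfeld values} $B_m>0$ by
\[
S(B_m)=\frac{(2m-1)\pi}4,\qquad m=1,2,\dots
\]

For $c=2\pi$, Taira, Willems and Wrochna \cite[Thm.~1.1]{TWW} proved that the sufficiently large eigenvalues of $\Psa$ are simple and are characterized by
\begin{equation}\label{eq:TWW}
2I\Bigl(1+\frac E{4\pi^2}\Bigr)+\frac14+R(E)=n+O(E^{-\infty}),\qquad n\in\tfrac12\Z,
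\end{equation}
for some smooth $R$ with $R(E)=-\frac1{16\pi}E^{-1/2}\log E+O(E^{-1/2})$. Their argument applies to each fixed $c$. Our first theorem covers all positive eigenvalues and is uniform in $c$.

\begin{thm}\label{thm:bounds}
Let $c>0$. The positive eigenvalues $E_1<E_2<\cdots$ of $\Psa$ are simple, and
\begin{equation}\label{eq:main}
\frac14<E_m-B_m<\frac58\qquad\text{for every }m\geq1 .
\end{equation}
Both constants are optimal: $E_m-B_m\to\frac14$ as $m\to\infty$ for each $c$, and $E_1-B_1\to\frac58$ as $c\to\infty$.
\end{thm}

Our second theorem replaces \eqref{eq:TWW} by an identity. For $\tau>0$ and $c\in\R$, let $\cE(\tau,c)$ be the unique real number $E$ for which the Whittaker--Hill equation
\begin{equation}\label{eq:Hill}
w''(t)=\bigl(E-\tfrac14+c^2\sin^22t+c\cos2t\bigr)w(t)
\end{equation}
has a positive solution with $w(t+\pi)=e^{-\pi\tau}w(t)$; see \S\ref{ss:Floquet}. For $c>0$ put
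\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi(\tau)&=\tau\log\frac4c+2\arg\Gamma(1+i\tau)-\arg\Gamma(\tfrac12+i\tau)+J(\tau,c),\\
J(\tau,c)&=\int_0^c\Bigl(\tau-\frac12\pa_\tau\cE(\tau,\gamma)\Bigr)\frac{d\gamma}\gamma .
\end{aligned}
\end{equation}
Arguments of Gamma functions are always continuous in $\tau$ and zero at $\tau=0$.

\begin{thm}\label{thm:exact}
For every $c>0$ and $m\geq1$, the equation
\begin{equation}\label{eq:exact}
\Phi(\tau)=\frac{(2m+1)\pi}4-(-1)^m\arctan e^{-\pi\tau}
\end{equation}
has exactly one solution $\tau_m>0$, and $E_m=\cE(\tau_m,c)$. For $\tau>\max(1,c^2)$ there are convergent expansions
\begin{equation}\label{eq:series}
\cE(\tau,c)=\tau^2+\frac14+\sum_{n\geq1}e_n(\tau)c^{2n},\qquad
J(\tau,c)=-\sum_{n\geq1}\frac{e_n'(\tau)}{4n}c^{2n},
\end{equation}
where the $e_n$ are even rational functions, starting with $e_1(\tau)=-\frac12+\frac1{8(1+\tau^2)}$.
\end{thm}

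Let $\tau(E)$ be the inverse function of $\cE(\cdot,c)$, and write $\ell(E)=\log(4\sqrt E/c)$.

\begin{cor}\label{cor:R}
Set $R(E)=\frac1\pi\bigl(\Phi(\tau(E))-S(E)\bigr)-\frac12$. For all $m\geq1$,
\begin{equation}\label{eq:BSexact}
\frac{S(E_m)}\pi+\frac14+R(E_m)=\frac m2-\frac{(-1)^m}\pi\arctan e^{-\pi\tau(E_m)} .
\end{equation}
For fixed $c$ and $E\to\infty$ we have $\tau(E)=\sqrt E+O(E^{-1/2})$, and $R$ has a complete expansion $R(E)\sim\sum_{j\geq0}(a_j\log E+b_j)E^{-j-1/2}$ which begins with
\begin{equation}\label{eq:R}
R(E)=-\frac1{\pi\sqrt E}\Bigl(\frac{\ell(E)}8+\frac5{24}\Bigr)+O(E^{-3/2}\log E).
\end{equation}
In particular,
\begin{equation}\label{eq:gap}
E_m-B_m=\frac14+\frac5{12\,\ell(E_m)}+O(E_m^{-1}).
\end{equation}
\end{cor}

\begin{cor}\label{cor:Weyl}
Let $N_+(E)$ be the number of eigenvalues of $\Psa$ in $(0,E]$. For all $c>0$ and $E\geq\frac58$,
\begin{equation}\label{eq:Weyl}
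\Bigl\lfloor\frac2\pi S\bigl(E-\tfrac58\bigr)+\frac12\Bigr\rfloor\leq N_+(E)\leq\Bigl\lfloor\frac2\pi S\bigl(E-\tfrac14\bigr)+\frac12\Bigr\rfloor .
\end{equation}
For fixed $c$, the remainder $N_+(E)-\frac2\pi\sqrt E\,(\ell(E)-1)$ has upper limit $\frac12$ and lower limit $-\frac12$ as $E\to\infty$.
\end{cor}

\begin{rem}
For $c=2\pi$ we have $S/\pi=2I-2$. Thus \eqref{eq:BSexact} is an exact form of \eqref{eq:TWW}, and the label there is $n=\frac m2+2$. The transport equations of \cite{TWW} allow growing powers of $\log E$, but by Corollary \ref{cor:R} only the first power occurs in $R$. Corollary \ref{cor:Weyl} gives the optimal constant for the $O(1)$ term in the Weyl law \cite[Cor.~1.2]{TWW}.
\end{rem}

\begin{rem}
Since $S'\leq\pi/(4c)$, the two bounds in \eqref{eq:Weyl} differ by at most one when $c\geq\frac3{16}$. They are equal unless $E$ lies in one of the intervals $[B_m+\frac14,B_m+\frac58)$.
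\end{rem}

\begin{rem}
We prove convergence of \eqref{eq:series} only in the stated range. The rule \eqref{eq:exact} uses the integral in \eqref{eq:Phi} and needs no such restriction.
\end{rem}

\subsection{Structure of the proof}
We use three differential equations with the same eigenvalues: the original one on $(1,\infty)$, its continuation to the imaginary axis, and a hyperbolic Whittaker--Hill equation.

On the imaginary axis the problem is a confining Schr\"odinger equation. A Liouville transformation turns it into the harmonic oscillator, up to a Schwarzian derivative. We show that the transformation is univalent on a strip of width $2\pi$. The Kraus--Nehari inequality then gives the constant $\frac58$.

The same inequality gives only $E_m>B_m$ in the other direction. To reach $\frac14$ we return to $(1,\infty)$, where there is no turning point, and compare the phase of the regular solution with that of a conical function. The difference of the potentials changes sign, but its positive part is outweighed by a correction term in Stirling's formula. A direct argument handles the remaining small parameters.

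For the Whittaker--Hill equation, the quantization condition is that the total phase of a Floquet solution lies in $\pi\Z$. We compute the $c$-derivative of this phase from a Fourier recursion, and its behaviour as $c\to0$ from Kummer's function.

\subsection{Bibliographical remarks}
\subsubsection{The Connes--Moscovici operator}
The action $I$ and the predicted Weyl law come from \cite{CM}, and the closest earlier result is \eqref{eq:TWW}. Ramis, Richard-Jung and Thomann \cite{RRT} showed that the non-classical eigenvalues of $\Psa$ are positive and described them by decay of solutions in the complex plane. The passage to the imaginary axis in Proposition \ref{prop:imag} is their idea, and the Laplace transform in its proof appears in \cite{CM}. We include a proof because we need the relation with the phase on the real axis. We make no claim about the zeros of the zeta function.

\subsubsection{Comparison equations and exact quantization}
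Liouville transformations to model equations are classical \cite{Olver}; see \cite{DMY} for their use in Bohr--Sommerfeld rules. They are applied to the classical prolate functions, which belong to the negative spectrum of $\Psa$, in \cite{BK,Dunster}. Bounds on a phase function that give counting inequalities at all energies play a central role in \cite{FLPS}.

Exact rules in terms of a Floquet exponent go back to Gutzwiller \cite{Gutz}, and related connection formulas for spheroidal functions are in \cite{MS}. The shape of \eqref{eq:Phi} is the one proposed by Nekrasov and Shatashvili \cite{NS} and derived for the Toda chain in \cite{KT}. Proposition \ref{prop:Matone} is a relation of Matone type \cite{Matone}. For the Heun and confluent Heun equations with small coupling, such relations are obtained in \cite{BBRT} from a non-linear integral equation. What Theorem \ref{thm:exact} adds is a rule for $\Psa$ that holds for every $c$ and gives the index of every eigenvalue. Lemma \ref{lem:Milne} is Milne's quantization condition \cite{Milne}.

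\subsection{Organization of the paper}
Section \ref{s:prelim} treats the action and the boundary conditions. The upper and lower bounds in \eqref{eq:main} are proved in \S\ref{s:upper} and \S\ref{s:lower}. Section \ref{s:exact} contains the Floquet analysis, and \S\ref{s:final} completes the proofs. Two elementary estimates are deferred to Appendix \ref{app}.

\section{Preliminaries}\label{s:prelim}

\subsection{The action}
By \eqref{eq:S},
\begin{equation}\label{eq:Sreal}
\int_1^x\sqrt{\frac{E+c^2t^2}{t^2-1}}\,dt=cx+S(E)+o(1),\qquad x\to\infty .
\end{equation}
For $E=k^2\geq0$ and $c\sinh s_0=k$ we also have
\begin{equation}\label{eq:Simag}
S(E)=\int_0^{s_0}\sqrt{E-c^2\sinh^2s}\,ds,\qquad S'(E)=\frac12\int_0^{\pi/2}\frac{d\phi}{\sqrt{c^2+E\sin^2\phi}} .
\end{equation}
Indeed, both expressions for $S$ vanish at $E=0$, and the substitutions $x=1/\sin\phi$ and $c\sinh s=k\sin\phi$ show that both have the stated derivative. It follows that
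\begin{equation}\label{eq:Slower}
ks_0-S(k^2)=\int_0^k\frac{k-\sqrt{k^2-y^2}}{\sqrt{c^2+y^2}}\,dy\leq\int_0^k\frac{k-\sqrt{k^2-y^2}}y\,dy=(1-\log2)k .
\end{equation}
For fixed $c$, the two integrals differ by $O(k^{-1}\log k)$ as $k\to\infty$.

The derivative $S'$ is a complete elliptic integral. We integrate its logarithmic expansion \cite[19.12.1]{DLMF} term by term and fix the constant by \eqref{eq:Slower}. This shows that $S(E)-\sqrt E(\ell-1)$ has a complete expansion in the functions $E^{-j-1/2}$ and $E^{-j-1/2}\log E$, $j\geq0$, and that
\begin{equation}\label{eq:Sexp}
S(E)=\sqrt E\,(\ell-1)+\frac{c^2\ell}{4\sqrt E}+O(E^{-3/2}\log E),\qquad
S'(E)=\frac\ell{2\sqrt E}\bigl(1+O(E^{-1})\bigr).
\end{equation}

\subsection{Notation}
We write $\{\zeta,s\}=\zeta'''/\zeta'-\frac32(\zeta''/\zeta')^2$ for the Schwarzian derivative. If $\zeta'>0$ and $W''+QW=0$, then the Liouville transform $v=(\zeta')^{-1/2}W\circ\zeta$ satisfies
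\begin{equation}\label{eq:Liouville}
v''+\bigl((\zeta')^2\,Q\circ\zeta+\tfrac12\{\zeta,s\}\bigr)v=0 .
\end{equation}
We use freely that a Schr\"odinger operator on $\R$ whose potential tends to $+\infty$ has simple eigenvalues, and that its $m$-th eigenfunction has $m-1$ zeros.

\subsection{Boundary data}\label{ss:bd}
By \cite[Thm.~1.6]{CM}, the domain of $\Psa$ consists of all $u\in L^2(\R)$ with $Pu\in L^2(\R)$ such that $(x^2-1)u'\to0$ at $\pm1$ and such that the even and odd parts $u_+,u_-$ satisfy
\begin{equation}\label{eq:bc}
\begin{aligned}
x\sin(cx)u_+'-\bigl(cx\cos(cx)-\sin(cx)\bigr)u_+&\to0,\\
x\cos(cx)u_-'+\bigl(cx\sin(cx)+\cos(cx)\bigr)u_-&\to0
\end{aligned}
\end{equation}
as $|x|\to\infty$. The condition at $\pm1$ excludes logarithms and allows jumps.

For $E>0$, let $f$ be the solution of $Pf=Ef$ on $[1,\infty)$ which is analytic at $1$ with $f(1)=1$. The function $v=\sqrt{x^2-1}f$ solves $v''+(c^2+O(x^{-2}))v=0$. Hence
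\begin{equation}\label{eq:f}
f(x)=\frac Ax\sin(cx+\theta)+O(x^{-2}),\qquad A>0,
\end{equation}
and the formula may be differentiated. We fix $\theta=\theta(E,c)\in\R$ by requiring $cx_n+\theta-n\pi\to0$, where $x_n$ is the $n$-th zero of $f$. The term $O(x^{-2})$ in the equation is locally uniform in $(E,c)$, so $\theta$ is continuous. By Sturm comparison, $\theta$ is non-decreasing in $E$.

\subsection{The imaginary axis}
Under $x=iy$, the expression $P$ becomes
\[
L=-\pa_y(1+y^2)\pa_y+c^2y^2 .
\]
The unitary map $u\mapsto\sqrt{\cosh s}\,u(\sinh s)$ takes $L$ on $L^2(\R)$ to
\[
H=-\pa_s^2+c^2\sinh^2s+\tfrac14+\tfrac14\sech^2s .
\]

\begin{prop}\label{prop:imag}
For $E>0$, the following are equivalent: $E$ is an eigenvalue of $\Psa$; $\theta(E,c)\in\frac\pi2\Z$; $E$ is an eigenvalue of $H$. The positive eigenvalues of $\Psa$ are simple. Thus $E_m$ is the $m$-th eigenvalue of $H$, and $E_m>\frac14$.
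\end{prop}

\begin{proof}
\step1{Boundary conditions}
A bounded solution of $Pu=Eu$ on $(-1,1)$ is analytic at $\pm1$ and satisfies
\[
\int_{-1}^1\bigl((1-x^2)|u'|^2+(c^2x^2+E)|u|^2\bigr)dx=0 ,
\]
so it vanishes. An even or odd eigenfunction of $\Psa$ is therefore zero on $(-1,1)$ and a multiple of $f$ on $(1,\infty)$. For the even and odd extensions of $f\mathbf 1_{x>1}$, the limits in \eqref{eq:bc} at $+\infty$ are $-Ac\sin\theta$ and $Ac\cos\theta$. These cannot both vanish. This proves the first equivalence and simplicity.

\step2{Laplace transform}
For $\Im z>0$ put $\Psi(z)=\int_1^\infty e^{iczt}f(t)\,dt$. Since $P_ze^{iczt}=P_te^{iczt}$, integration by parts gives $P\Psi=E\Psi$; the boundary terms at $t=1$ contain the factor $t^2-1$. The function $u(y)=\Psi(iy)$ solves $Lu=Eu$ and is asymptotic to $e^{-cy}/(cy)$ at $+\infty$. As $L$ commutes with parity, $E$ is an eigenvalue of $L$ if and only if $\Psi(0)=0$ or $\Psi'(0)=0$.

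The solution $\Psi$ continues analytically across $(-1,1)$. By \eqref{eq:f}, it is given there by the same integral, taken as an improper one, and
\[
\Psi(x)=\tfrac A2(\sin\theta+i\cos\theta)\log\frac1{1-x}+O(1),\qquad x\uparrow1 .
\]
On $(-1,1)$, $\Re\Psi$ is an even solution and $\Im\Psi$ is an odd solution. By Step 1, each is bounded only if it is zero. Hence $\sin\theta=0$ if and only if $\Re\Psi\equiv0$, that is, $\Psi(0)=0$. Likewise $\cos\theta=0$ if and only if $\Psi'(0)=0$.
\end{proof}

\section{Univalence and the upper bound}\label{s:upper}

We use the Kraus--Nehari inequality \cite{Kraus,Nehari} in the following form: if $F$ is holomorphic and injective on the unit disc, then $|\{F,z\}|\leq6$ at $z=0$.

\begin{lem}\label{lem:univalent}
Let $B>0$ and define $\alpha>0$ by $\pi\alpha^2/4=S(B)$. There is an odd increasing analytic diffeomorphism $\zeta$ of $\R$ such that
\begin{equation}\label{eq:zeta}
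(\zeta')^2(\alpha^2-\zeta^2)=B-c^2\sinh^2s,\qquad -\tfrac12\leq\{\zeta,s\}\leq\tfrac14 .
\end{equation}
\end{lem}

\begin{proof}
\step1{Two polygons}
Let $\Omega=\{\Re s>0,\ 0<\Im s<\pi\}$ and let $\Omega_0$ be the open first quadrant. On these domains define
\[
\Xi(s)=\int_0^s\sqrt{B-c^2\sinh^2\sigma}\,d\sigma,\qquad \Xi_0(\zeta)=\int_0^\zeta\sqrt{\alpha^2-\eta^2}\,d\eta ,
\]
with square roots positive at the origin. The integrands have no zeros in the domains. In the variables $\cosh s$ and $\zeta^2$, which range over the upper half-plane, $\Xi$ and $\Xi_0$ are Schwarz--Christoffel integrals that grow linearly at infinity.

Put $S=S(B)$ and $T=\int_0^\pi(B+c^2\sin^2t)^{1/2}dt$. By \eqref{eq:Simag}, $\Xi$ maps $\pa\Omega$ bijectively onto the polygonal line
\[
S+i\infty\ \to\ S+iT\ \to\ iT\ \to\ 0\ \to\ S\ \to\ S-i\infty .
\]
Since $\Xi_0(\alpha)=S$, the map $\Xi_0$ takes $\pa\Omega_0$ bijectively onto $i\infty\to0\to S\to S-i\infty$. Both lines are simple. By the argument principle, $\Xi$ and $\Xi_0$ are conformal maps onto
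\begin{align*}
D&=\{\Re\xi>S\}\cup\{\Re\xi>0,\ 0<\Im\xi<T\},\\
D_0&=\{\Re\xi>S\}\cup\{\Re\xi>0,\ \Im\xi>0\},
\end{align*}
respectively. Observe that $D\subset D_0$.

\step2{Reflection}
The map $\zeta=\Xi_0^{-1}\circ\Xi:\Omega\to\Omega_0$ is thus well defined and injective. It extends continuously to $[0,\infty)$, which it maps increasingly onto itself, and to $[0,i\pi)$, which it maps injectively into $[0,i\infty)$. Reflecting in both axes gives an odd holomorphic function on the strip $|\Im s|<\pi$. It sends each quarter of the strip injectively into the corresponding quadrant, and each half-axis injectively into itself. Hence it is injective on the strip, and in particular $\zeta'\neq0$. Differentiating $\Xi_0\circ\zeta=\Xi$ gives the identity in \eqref{eq:zeta}.

\step3{The Schwarzian}
For real $s$, the function $F(z)=\zeta(s+4\operatorname{artanh}z)$ is injective on the unit disc. By the chain rule its Schwarzian at $0$ is $16\{\zeta,s\}+2$. The Kraus--Nehari inequality gives the bounds in \eqref{eq:zeta}.
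\end{proof}

\begin{prop}\label{prop:upper}
For all $c>0$ and $m\geq1$ we have $E_m<B_m+\frac58$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:univalent} with $B=B_m$, so that $\alpha^2=2m-1$. Let $W$ be the Hermite function with $m-1$ zeros, which solves $W''+(\alpha^2-\zeta^2)W=0$. By \eqref{eq:Liouville}, $v=(\zeta')^{-1/2}W\circ\zeta$ satisfies $\widetilde Hv=B_mv$, where
\[
\widetilde H=-\pa_s^2+c^2\sinh^2s-\tfrac12\{\zeta,s\}.
\]
By \eqref{eq:zeta}, $\zeta^2\sim2c\cosh s$ and $\zeta'\to\infty$ as $|s|\to\infty$, so $v\in L^2$. Since $v$ has $m-1$ zeros, $B_m$ is the $m$-th eigenvalue of $\widetilde H$. Finally,
\[
H-\widetilde H=\tfrac14+\tfrac14\sech^2s+\tfrac12\{\zeta,s\}<\tfrac58\qquad\text{for }s\neq0,
\]
and the min--max principle gives the claim.
\end{proof}

\section{Phase comparison and the lower bound}\label{s:lower}

For $E\geq\frac14$ we write
\[
k^2=E-\tfrac14,\qquad \nu^2=k^2+c^2,\qquad p=c^2/\nu^2\in(0,1].
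\]

\subsection{Comparison with conical functions}
With $x=\cosh t$, the function $v=\sqrt{\sinh t}\,f$ satisfies
\[
v''+\Bigl(\nu^2q+\frac1{4\sinh^2t}\Bigr)v=0,\qquad q=1+p\sinh^2t .
\]
Put $\xi=\int_0^t\sqrt q\,dt$ and $Y=q^{1/4}v$. We have $(q')^2=4(q-1)(q-1+p)$ and $q''=4(q-1)+2p$. Therefore \eqref{eq:Liouville} gives $Y_{\xi\xi}+(\nu^2+\psi)Y=0$, where
\begin{equation}\label{eq:psi}
\psi=\frac{a(q)+p\,b(q)}{4q},\qquad a(q)=\frac{(q-1)(q-5)}{q^2},\qquad b(q)=\frac1{q-1}+\frac3q-\frac5{q^2}.
\end{equation}
We compare $\psi$ with $\psi_*=1/(4\sinh^2\xi)$. The difference is bounded near $\xi=0$ and is $O(\xi^{-2})$ at infinity. Set
\[
\delta(\nu)=\arg\Gamma(1+i\nu)-\arg\Gamma(\tfrac12+i\nu)=\sum_{n\geq0}\Bigl(\arctan\frac\nu{n+\frac12}-\arctan\frac\nu{n+1}\Bigr)\in\bigl(0,\tfrac\pi2\bigr).
\]

\begin{lem}\label{lem:phase}
There is a function $\omega$ with values in $[0,1]$, depending on $E$ and $c$, such that
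\[
\theta(E,c)=S(k^2)+\delta(\nu)+\frac1\nu\int_0^\infty(\psi-\psi_*)\,\omega\,d\xi .
\]
\end{lem}

\begin{proof}
\step1{The model equation}
The equation $Y''+(\nu^2+\psi_*)Y=0$ has the solution $Y_*=\sqrt{\sinh\xi}\,P_{-1/2+i\nu}(\cosh\xi)$. By the large-argument behaviour of Legendre functions \cite[Ch.~14]{DLMF}, $Y_*=C\sin(\nu\xi+\delta(\nu))+o(1)$ with $C>0$. Since $0<\psi_*<1/(4\xi^2)$, Sturm comparison with $\sin\nu\xi$ and $\sqrt\xi J_0(\nu\xi)$ shows that the $n$-th positive zero $\xi_n$ of $Y_*$ satisfies $\lim(n\pi-\nu\xi_n)\in[0,\frac\pi4]$. This limit equals $\delta(\nu)$ modulo $\pi$, so it equals $\delta(\nu)$.

Let $Me^{i\vartheta}$, with $M>0$, be the solution asymptotic to $e^{i(\nu\xi+\delta(\nu))}$. Its imaginary part is $Y_*/C$, and its real part is of size $\sqrt\xi\,|\log\xi|$ near $0$. We may therefore take $\vartheta(0+)=0$, and then
\[
\vartheta'=\nu/M^2,\qquad \vartheta-\nu\xi\to\delta(\nu).
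\]
For a real solution $y$, the quantity $y^2+(y')^2/(\nu^2+\psi_*)$ is non-decreasing, because $\psi_*$ decreases. For $y=M\cos(\vartheta+\gamma)$ it tends to $1$. Since $\gamma$ is arbitrary, $M\leq1$.

\step2{Pr\"ufer variables}
Write $Y=\varrho M\sin\varphi$ and $Y'=\varrho(M'\sin\varphi+\nu M^{-1}\cos\varphi)$ with $\varrho>0$. Then
\[
\varphi'=\vartheta'+\nu^{-1}(\psi-\psi_*)M^2\sin^2\varphi,\qquad |\varrho'/\varrho|\leq\nu^{-1}|\psi-\psi_*| .
\]
So $\varrho$ has a positive limit at $0$. Since $Y\sim\sqrt\xi$, we have $Y/M\to0$ there, and we may take $\varphi(0+)=0$. The $n$-th zero of $Y$ is then the point where $\varphi=n\pi$. By \eqref{eq:Sreal}, $\nu\xi=cx+S(k^2)+o(1)$, whence $\theta=S(k^2)+\lim(\varphi-\nu\xi)$. Integrating the equation for $\varphi$ proves the lemma with $\omega=M^2\sin^2\varphi$.
\end{proof}

\begin{lem}\label{lem:label}
For all $c>0$ and $m\geq1$ we have $\theta(E_m,c)=m\pi/2$.
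\end{lem}

\begin{proof}
For $E=\frac14$ we have $k=0$, $\nu=c$ and $p=1$, so $\psi$ does not depend on $c$. Lemma \ref{lem:phase} and Stirling's formula give $\theta(\frac14,c)\to\frac\pi4$ as $c\to\infty$. By Proposition \ref{prop:imag}, $\theta(\frac14,c)$ never belongs to $\frac\pi2\Z$. By continuity it lies in $(0,\frac\pi2)$ for all $c$. The function $\theta(\cdot,c)$ is continuous and non-decreasing, and it takes values in $\frac\pi2\Z$ exactly at $E_1<E_2<\cdots$. The claim follows.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
For all $c>0$ and $m\geq1$ we have $E_m>B_m+\frac14$.
\end{prop}

\begin{proof}
Take $E=E_m$. We must show that $m\pi/2<S(k^2)+\pi/4$.

\step1{The case $\nu\geq1/\pi$}
Lemmas \ref{lem:psi} and \ref{lem:Gamma} state that $\int_0^\infty(\psi-\psi_*)_+\,d\xi<\frac18$ and that $\delta(\nu)\leq\frac\pi4-\frac1{8\nu}$. With Lemmas \ref{lem:phase} and \ref{lem:label} they give
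\[
\frac{m\pi}2<S(k^2)+\frac\pi4-\frac1{8\nu}+\frac1{8\nu}.
\]

\step2{The case $\nu<1/\pi$}
Now $0<k<1/\pi$. Let $v$ be the $m$-th eigenfunction of $H$, taken positive near $+\infty$. It satisfies $v''=(y^2+U-k^2)v$ with $y=c\sinh s$ and $U=\frac14\sech^2s$. Define $s_0<s_1$ by $y(s_0)=k$ and $y(s_1)=3k$. Since $y'\geq y$, we have $s_1-s_0\leq\log3$.

On $[s_1,\infty)$ we have $v>0$, because $y^2>k^2$ there. Also $y'\geq3k>k^2$, so
\[
\Bigl(e^{-c\cosh s}(v'+yv)\Bigr)'=e^{-c\cosh s}(U+y'-k^2)v>0 .
\]
The function being differentiated tends to zero at infinity, so it is negative. Hence $-v'(s_1)>3k\,v(s_1)$.

Write $v=\varrho\sin\varphi$ and $-v'=k\varrho\cos\varphi$, with $0<\varphi(s_1)<\arctan\frac13$. Then
\[
-\varphi'=k-k^{-1}(y^2+U)\sin^2\varphi\leq k .
\]
The parity of $v$ and the number of its zeros give $\varphi(0)=m\pi/2$. Using \eqref{eq:Slower}, we obtain
\[
\frac{m\pi}2<ks_1+\arctan\tfrac13\leq S(k^2)+\frac{1+\log\frac32}\pi+\arctan\tfrac13<S(k^2)+0.77 .
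\]
Since $0.77<\pi/4$, the proof is complete.
\end{proof}

\section{Floquet solutions and exact quantization}\label{s:exact}

\subsection{Reduction to a Whittaker--Hill operator}
For $\eps=\pm1$ let
\[
T_\eps=-\pa_r^2+V_\eps,\qquad V_\eps(r)=c^2\sinh^22r+\eps c\cosh2r,
\]
acting on $L^2(\R)$.

\begin{prop}\label{prop:WH}
Let $\eps=(-1)^m$ and $j=\lceil m/2\rceil$. Then $E_m-\frac14$ is the $j$-th eigenvalue of $T_\eps$.
\end{prop}

\begin{proof}
Let $u$ be the $m$-th eigenfunction of $L$. Put $\sigma=(1+\eps)/2$ and $h(y)=y^\sigma e^{-cy^2/2}$, so that $h$ and $u$ have the same parity. The kernel $K(r,y)=e^{r/2}h(e^ry)$ satisfies
\[
(y\pa_y+\tfrac12)K=\pa_rK,\qquad(-\pa_y^2+c^2y^2)K=\bigl(2c\sinh2r\,\pa_r+(2\sigma+1)c\cosh2r\bigr)K .
\]
Since $L-\frac14=-(y\pa_y+\frac12)^2-\pa_y^2+c^2y^2$, the function $F(r)=\int_\R K(r,y)u(y)\,dy$ solves
\[
-F''+2c\sinh2r\,F'+(2\sigma+1)c\cosh2r\,F=(E_m-\tfrac14)F .
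\]
By the Cauchy--Schwarz inequality $F$ is bounded. Therefore $e^{-\frac c2\cosh2r}F$ lies in $L^2$, and a direct computation shows that it is annihilated by $T_\eps-E_m+\frac14$.

Up to a positive factor, $F$ is a Laplace transform of $u|_{(0,\infty)}$ in the variable $y^2$, evaluated at $\frac c2e^{2r}$. Hence $F\not\equiv0$. By Laguerre's rule of signs \cite[Part~V, Problem~80]{PS}, a Laplace transform has at most as many real zeros as the transformed function has sign changes. Here that number is $j-1$. So $E_m-\frac14$ is the $j'$-th eigenvalue of $T_\eps$ for some $j'\leq j$. For fixed $\eps$ the map $j\mapsto j'$ is strictly increasing, which forces $j'=j$.
\end{proof}

\subsection{Floquet solutions}\label{ss:Floquet}
We recall some standard facts on Hill's equation \cite{MW}. Let $E_*$ be the largest value of $E$ for which \eqref{eq:Hill} has a non-zero $\pi$-periodic solution. For $E<E_*$ there is no positive solution. On $(E_*,\infty)$ the discriminant increases from $2$ to infinity with non-zero derivative, and the Floquet solutions have no zeros. Writing the discriminant as $2\cosh\pi\tau$, we see that $\cE(\tau,c)$ is well defined and real-analytic, and that $\cE(\cdot,c)$ increases from $E_*$ to infinity.

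The shift $t\mapsto t+\frac\pi2$ shows that $\cE$ is even in $c$. Also $\cE(\tau,0)=\tau^2+\frac14$, so the integral $J$ converges. For real periodic $w$,
\[
\int_0^\pi\Bigl((w')^2+(c^2\sin^22t+c\cos2t)w^2\Bigr)dt=\int_0^\pi\Bigl(\bigl(w'-\tfrac c2w\sin2t\bigr)^2+\tfrac34c^2w^2\sin^22t\Bigr)dt\geq0 .
\]
Hence $E_*\leq\frac14$, and every $E_m$ equals $\cE(\tau,c)$ for exactly one $\tau>0$.

Fix $\tau>0$ and $\eps$, and put $\kappa=\cE(\tau,c)-\frac14$ and $Q=\kappa-V_\eps$. On the line $r=it$, the equation $w''+Qw=0$ is \eqref{eq:Hill} with $c$ replaced by $-\eps c$. It therefore has an entire solution $w$ which is positive on $i\R$ and satisfies
\[
w(0)=1,\qquad w(r+i\pi)=e^{-\pi\tau}w(r).
\]
Put $w_-(r)=w(-r)$ and $w'(0)=i\mu$, with $\mu$ real. Then $w_-w'-w_-'w=2i\mu$. Integrating $(\log(w/w_-))'$ over $[0,i\pi]$ gives $\pi\tau=\mu\int_0^\pi(ww_-)(it)^{-1}dt$, so $\mu>0$.

The function $G=ww_-/\mu$ is entire, even and $i\pi$-periodic. On the real axis $w_-=\overline w$, so $G$ is positive on both axes. For real $r$,
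\[
w=\sqrt{\mu G}\,e^{i\varphi},\qquad\varphi(r)=\int_0^r\frac{dr'}{G(r')},\qquad |w|''=-Q|w|+\mu^2|w|^{-3}.
\]
Suppose that $Q\leq-1$ on $[r_1,\infty)$ and that $|w|'>|w|$ at $r_1$. The last equation then implies
\begin{equation}\label{eq:tail}
G(r)\geq G(r_1)e^{2(r-r_1)}\quad(r\geq r_1),\qquad\int_{r_1}^\infty\frac{dr}G\leq\frac1{2G(r_1)} .
\end{equation}
Such an $r_1$ exists, because $Q\to-\infty$ and $\Re w$, $\Im w$ are independent solutions. The same $r_1$ works for nearby values of $c$. We define
\[
\Theta_\eps(\tau,c)=\int_\R\frac{dr}G=2\varphi(+\infty).
\]

\begin{lem}\label{lem:Milne}
The number $\kappa$ is the $j$-th eigenvalue of $T_\eps$ if and only if $\Theta_\eps=j\pi$.
\end{lem}

\begin{proof}
The solutions $\sqrt G\sin(\frac12\Theta_\eps\mp\varphi)$ are $o(\sqrt G)$ at $\pm\infty$, so they are the ones that decay there. They are proportional exactly when $\Theta_\eps\in\pi\Z$. In that case they have $\Theta_\eps/\pi-1$ zeros.
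\end{proof}

\subsection{Variation of the phase}

\begin{prop}\label{prop:Matone}
For all $\tau,c>0$ we have $c\,\pa_c\Theta_\eps=-\frac12\pa_\tau\cE$.
\end{prop}

\begin{proof}
For an entire $i\pi$-periodic function $X$, write $X=\sum_{n\in\Z}X_ne^{2nr}$.

\step1{The mean of $G$}
Let a dot denote $\pa_\tau$. Then $(w_-\dot w'-w_-'\dot w)'=-\dot\kappa\mu G$ and $\dot w(r+i\pi)=e^{-\pi\tau}(\dot w-\pi w)(r)$. Integration over $[0,i\pi]$ gives $-2\pi i\mu=-i\pi\dot\kappa\mu G_0$. Thus
\begin{equation}\label{eq:G0}
G_0\,\pa_\tau\cE=2 .
\end{equation}

\step2{A third order equation}
Let $\mathcal D=\frac12\pa_r^3+2Q\pa_r+Q'$. It annihilates products of solutions, so $\mathcal DG=0$. With $\tau$ fixed, put
\[
X=G\,\pa_c\varphi=\frac{w_-\pa_cw-w\,\pa_cw_-}{2i\mu}.
\]
This function is entire, odd and $i\pi$-periodic, so $X_0=0$. Differentiating the identity $Q=(\varphi')^2+\frac12\{\varphi,r\}$ in $c$ gives $\mathcal DX=\pa_cQ$. Consequently
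\[
Z=X-\frac1{2c}+\frac G{2cG_0}\qquad\text{satisfies}\qquad Z_0=0,\quad\mathcal DZ=\pa_cQ-\frac{Q'}{2c}.
\]

\step3{Vanishing of the positive modes}
The Fourier coefficients of $Q$ are $Q_0=\kappa+c^2/2$, $Q_{\pm1}=-\eps c/2$ and $Q_{\pm2}=-c^2/4$. It follows that $\pa_cQ-Q'/(2c)$ has no modes with $n\geq1$. So for $n\geq1$,
\[
4n(n^2+Q_0)Z_n=-\sum_{l=\pm1,\pm2}(4n-2l)Q_lZ_{n-l}.
\]
The coefficient of $Z_{-1}$, which could occur only for $n=1$ and $l=2$, is zero. Since also $Z_0=0$, the right-hand side involves only positive modes. For small $c$ we have $Q_0>0$, and hence
\[
\sup_{n\geq1}|Z_n|\leq(2c+c^2)\sup_{n\geq1}|Z_n| .
\]
The supremum is finite, so $Z_n=0$ for all $n\geq1$ when $c$ is small. Each $Z_n$ is real-analytic in $c>0$, so the same holds for all $c>0$.

\step4{Conclusion}
Now $Z$ is a power series in $e^{-2r}$. By the maximum principle it is bounded on $\Re r\geq0$, locally uniformly in $c$. By \eqref{eq:tail},
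\[
\pa_c\varphi(r)=\frac{Z(r)+1/(2c)}{G(r)}-\frac1{2cG_0}\longrightarrow-\frac1{2cG_0}\qquad(r\to+\infty),
\]
locally uniformly in $c$. Therefore $\pa_c\Theta_\eps=-1/(cG_0)$, and \eqref{eq:G0} finishes the proof.
\end{proof}

\subsection{Connection formula}

\begin{prop}\label{prop:Theta}
For all $\tau,c>0$,
\[
\Theta_\eps(\tau,c)=\Phi(\tau)-\eps\Bigl(\frac\pi4-\arctan e^{-\pi\tau}\Bigr).
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:Matone}, $\Theta_\eps+\tau\log c-J$ does not depend on $c$. We compute it by letting $c\to0$ with $\tau$ fixed.

\step1{Kummer's function}
Put $z=\frac c2e^{2r}$ and $\beta=\frac12+\frac\eps4+\frac{i\tau}2$. The function
\[
w_0=e^{i\tau r}e^{-z/2}\,{}_1F_1(\beta;1+i\tau;z)
\]
solves $w_0''+(\tau^2-z^2-\eps z)w_0=0$. It has no real zeros, since its Wronskian with $\overline{w_0}$ is non-zero. As $z\to\infty$ we have ${}_1F_1(\beta;b;z)\sim\Gamma(b)\Gamma(\beta)^{-1}e^zz^{\beta-b}$, and this may be differentiated \cite[\S13.7]{DLMF}. Hence the continuous argument of $w_0$, normalized to be $\tau r+o(1)$ at $-\infty$, tends at $+\infty$ to
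\[
\varphi_0=\frac\tau2\log\frac2c+\arg\Gamma(1+i\tau)-\arg\Gamma(\beta).
\]
No multiple of $2\pi$ appears here, because the asymptotics are locally uniform in $\tau\geq0$ and $w_0>0$ for $\tau=0$.

\step2{Matching}
Fix a large $z_1$, and let $r_1$ be the point where $z=z_1$. We have $\kappa=\tau^2+O(c^2)$, and $V_\eps=z^2+\eps z+O(ce^{-2r})+O(c^2)$ for $r\geq0$. So the coefficients of the equations for $w$ and $w_0$ differ by $O(c)$ in $L^1(0,r_1)$. Both differ from $\tau^2$ by a quantity bounded in $L^1(0,r_1)$ as $c\to0$. The Cauchy data of both functions at $0$ are $(1,i\tau)+O(c)$. By Gronwall's inequality, $w-w_0$ and its derivative tend to zero uniformly on $[0,r_1]$.

On this interval $|w_0|$ is bounded below independently of $c$. Hence $\varphi(r_1)-\arg w_0(r_1)\to0$. If $z_1$ is large, then $|w_0(r_1)|$ is large and $|w_0|'>2|w_0|$ at $r_1$. So \eqref{eq:tail} applies for small $c$, and $\varphi(+\infty)-\varphi(r_1)$ is small. Letting $c\to0$ and then $z_1\to\infty$, we get $\Theta_\eps-2\varphi_0\to0$. Thus $\Theta_\eps=2\varphi_0+J$ for all $c>0$.

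\step3{Gamma identities}
The duplication and reflection formulas give
\begin{align*}
\arg\Gamma(\tfrac34+\tfrac{i\tau}2)+\arg\Gamma(\tfrac14+\tfrac{i\tau}2)&=\arg\Gamma(\tfrac12+i\tau)-\tau\log2,\\
\arg\Gamma(\tfrac34+\tfrac{i\tau}2)-\arg\Gamma(\tfrac14+\tfrac{i\tau}2)&=\arctan\tanh\tfrac{\pi\tau}2=\tfrac\pi4-\arctan e^{-\pi\tau}.
\end{align*}
Solving for $2\arg\Gamma(\beta)$ and substituting into $2\varphi_0+J$ proves the formula.
\end{proof}

\section{Proofs of the main results and the Weyl law}\label{s:final}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $\eps=(-1)^m$ and $j=\lceil m/2\rceil=\frac m2+\frac{1-\eps}4$. By Proposition \ref{prop:Theta}, equation \eqref{eq:exact} says that $\Theta_\eps(\tau,c)=j\pi$. By Lemma \ref{lem:Milne} and Proposition \ref{prop:WH}, this is equivalent to $\cE(\tau,c)=E_m$. We saw in \S\ref{ss:Floquet} that the last equation has exactly one solution $\tau>0$.

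To prove \eqref{eq:series}, expand $w=\sum_nw_ne^{(i\tau+2n)r}$. Then $\kappa$ is an eigenvalue of the operator $\operatorname{diag}\bigl((\tau-2in)^2\bigr)+\mathcal V$ on $\ell^2(\Z)$. Here $\mathcal V$ is convolution with the Fourier coefficients of $V_\eps$, so $\|\mathcal V\|\leq|c|^2+|c|$.

Allow $\tau$ and $c$ to be complex, with $\Re\tau\geq1$ and $|c|^2<\Re\tau$. The diagonal operator is normal, and its eigenvalue $\tau^2$ is at distance at least $4\Re\tau$ from the others, while $\|\mathcal V\|<2\Re\tau$. By analytic perturbation theory \cite[Ch.~VII]{Kato}, there is exactly one eigenvalue within distance $2\Re\tau$ of $\tau^2$, and it is holomorphic in $(\tau,c)$. For real $\tau$ and $c$ it equals $\cE-\frac14$, by continuity near $c=0$ and then by analyticity. In particular it is even in $c$, and Cauchy's estimate gives
\begin{equation}\label{eq:en}
|e_n(\tau)|\leq2(\Re\tau)^{1-n}.
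\end{equation}
This proves the first expansion in \eqref{eq:series}, locally uniformly in complex $\tau$. The second follows by termwise differentiation and integration.

Since $\mathcal V$ is a band matrix, the Rayleigh--Schr\"odinger coefficients $e_n$ are finite sums of rational functions. They are even by the symmetry $(\tau,n)\mapsto(-\tau,-n)$. Second order perturbation theory gives $e_1=-\frac12+\frac12\Re(4+4i\tau)^{-1}$ for real $\tau$, as stated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:R}]
Identity \eqref{eq:BSexact} restates \eqref{eq:exact}. By \eqref{eq:en} and Cauchy's estimate, the terms with $n>N$ in \eqref{eq:series} contribute $O(\tau^{-N})$ to $\cE$ and $O(\tau^{-N-1})$ to $J$. Each $e_n$ is an even rational function, and $e_n=O(\tau^{-2})$ for $n\geq2$ by \eqref{eq:en} and evenness. Hence $\cE$ has a complete expansion in even powers of $\tau$ and $J$ has one in odd powers, with
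\[
\cE=\tau^2+\tfrac14-\tfrac{c^2}2+O(\tau^{-2}),\qquad J=O(\tau^{-3}).
\]
By Stirling's formula,
\[
\Phi(\tau)=\tau\Bigl(\log\frac{4\tau}c-1\Bigr)+\frac\pi2-\frac5{24\tau}+O(\tau^{-3}),
\]
and the error has a complete expansion in odd powers of $\tau^{-1}$. Inverting the series for $\cE$ shows that $\tau(E)/\sqrt E$ has an expansion in powers of $E^{-1}$, with
\[
\tau(E)=\sqrt E+\bigl(\tfrac{c^2}4-\tfrac18\bigr)E^{-1/2}+O(E^{-3/2}).
\]
Substituting this into $\Phi$ and subtracting \eqref{eq:Sexp} gives the complete expansion of $R$, and \eqref{eq:R}.

Finally, \eqref{eq:BSexact} gives $S(E_m)-S(B_m)=-\pi R(E_m)+O(e^{-\pi\sqrt{E_m}})$. The difference $E_m-B_m$ is bounded by Propositions \ref{prop:upper} and \ref{prop:lower}. So \eqref{eq:gap} follows from \eqref{eq:R}, \eqref{eq:Sexp} and the mean value theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Simplicity and \eqref{eq:main} are Propositions \ref{prop:imag}, \ref{prop:upper} and \ref{prop:lower}. The limit $\frac14$ follows from \eqref{eq:gap}.

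For the limit $\frac58$, let $h$ be the $L^2$-normalized multiple of $e^{-cy^2/2}$. Then $Lh=(c+3cy^2-c^2y^4)h$. Hence $\langle Lh,h\rangle=c+\frac34$, and $\|(L-c-\frac34)h\|$ is a constant $C$ independent of $c$. Since $L\geq-\pa_y^2+c^2y^2$, we have $E_2\geq3c$. For $c>\frac38$, the variational principle and Temple's inequality \cite[Thm.~XIII.5]{RS} give
\[
c+\frac34-\frac{C^2}{2c-\frac34}\leq E_1\leq c+\frac34 .
\]
By \eqref{eq:Simag}, $S(B)=\frac{\pi B}{4c}\bigl(1-\frac B{8c^2}+O(B^2c^{-4})\bigr)$, so $B_1=c+\frac18+O(c^{-1})$. Therefore $E_1-B_1\to\frac58$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Weyl}]
For $B\geq0$, the number of $m$ with $B_m\leq B$ is $\lfloor\frac2\pi S(B)+\frac12\rfloor$. So \eqref{eq:Weyl} follows from \eqref{eq:main}. Let $F(E)=\frac2\pi\sqrt E(\ell(E)-1)$, which is increasing for large $E$. By \eqref{eq:main} and \eqref{eq:Sexp}, $F(E_m)=m-\frac12+o(1)$. On $[E_m,E_{m+1})$ the remainder $N_+-F=m-F$ thus decreases from $\frac12+o(1)$ to $-\frac12+o(1)$.
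\end{proof}

\appendix
\section{Elementary estimates}\label{app}

\subsection{The Liouville potential}

\begin{lem}\label{lem:psi}
For every $p\in(0,1]$, the function $\psi$ in \eqref{eq:psi} satisfies
\[
\int_0^\infty(\psi-\psi_*)_+\,d\xi\leq\frac14\Bigl(\sqrt2-\frac32\arctan\frac1{\sqrt2}\Bigr)=0.1227\ldots<\frac18 .
\]
\end{lem}

\begin{proof}
Put $u=q-1=p\sinh^2t$. Note that $(a+b)/q=1/u-3/(1+u)^2$, which is positive.

\step1{The region $u\leq2$}
Here $a\leq0$, so $a+pb\leq p(a+b)$ and
\[
4\psi\leq\frac1{\sinh^2t}\Bigl(1-\frac{3u}{(1+u)^2}\Bigr)\leq\frac{e^{-u/2}}{\sinh^2t}.
\]
For the last inequality, the bracket is at most $1-\frac34u$ when $u\leq1$, and at most $\frac13<e^{-1}$ when $1\leq u\leq2$. Next,
\[
0\leq\xi-t\leq\frac p2\int_0^t\sinh^2t'\,dt'\leq\frac p4\sinh^2t\,\tanh t ,
\]
where the last inequality is checked by differentiation. By concavity of $\log\sinh$,
\[
\log\frac{\sinh\xi}{\sinh t}\leq(\xi-t)\coth t\leq\frac u4 .
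\]
Hence $\psi\leq\psi_*$ in this region.

\step2{The region $u\geq2$}
In the variable $q\geq3$,
\[
\psi\,d\xi=\frac{a+pb}{8\sqrt{q(q-1)(q-1+p)}}\,dq .
\]
The $p$-derivative of this density has the sign of $2b(q-1)+pb-a$. This is positive, because $b(q-1)\geq1$ and $a<1$. So the density is bounded above by its value at $p=1$, which is positive. For $p=1$ we have $\xi=\sqrt u$. Since $\psi_*>0$, the integral in the statement is at most
\[
\frac14\int_{\sqrt2}^\infty\Bigl(\frac1{\xi^2}-\frac3{(1+\xi^2)^2}\Bigr)d\xi=\frac14\Bigl(\sqrt2-\frac32\arctan\frac1{\sqrt2}\Bigr).\qedhere
\]
\end{proof}

\subsection{The phase of the conical function}

\begin{lem}\label{lem:Gamma}
If $\nu\geq1/\pi$, then $\delta(\nu)\leq\frac\pi4-\frac1{8\nu}$.
\end{lem}

\begin{proof}
The function $\Lambda(z)=\log\Gamma(1+z)-\log\Gamma(\frac12+z)-\frac12\log z$ is holomorphic on $\{\Re z\geq0\}\setminus\{0\}$. It has a logarithmic singularity at $0$ and is $O(1/z)$ at infinity. For $t>0$, the reflection formula gives $\Re\Lambda(\pm it)=\frac12\log\coth\pi t$. The Schwarz integral formula for the half-plane yields
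\[
\Lambda(z)=\frac z\pi\int_0^\infty\frac{\log\coth\pi t}{z^2+t^2}\,dt,\qquad\Re z>0 .
\]
Let $z\to i\nu$ and take imaginary parts. We use $\Im\Lambda(i\nu)=\delta(\nu)-\frac\pi4$ and $\int_0^\infty\log\coth\pi t\,dt=\frac\pi8$. With $g(t)=t^2\log\coth\pi t$, this gives
\[
\nu\Bigl(\frac\pi4-\delta(\nu)\Bigr)-\frac18=\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{g(t)\,dt}{\nu^2-t^2}=\frac1\pi\int_0^\nu\frac{g(t)-g(\nu^2/t)}{\nu^2-t^2}\,dt .
\]
Now $g(t)=2\sum_{n\geq1\text{ odd}}n^{-1}t^2e^{-2\pi nt}$. For $t=\nu e^{-x}$ with $x>0$, the ratio of the $n$-th terms of $g(t)$ and $g(\nu^2/t)$ is $\exp(4\pi n\nu\sinh x-4x)$. This is at least $1$ when $\pi\nu\geq1$. So the last integrand is non-negative.
\end{proof}

\end{document}
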